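\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A short proof of the Champagnat--Jabin theorem on stochastic differential equations with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Champagnat and Jabin proved strong existence and pathwise uniqueness for possibly degenerate stochastic differential equations whose coefficients have Sobolev regularity relative to the law of the solution. We give a short, self-contained proof of their general theorem. Existence, uniform convergence of the approximations and uniqueness all come from one Gronwall estimate on the squared distance. For the version in the usual Sobolev spaces, including $W^{1,1}$ drifts, we give an independent proof with no maximal function and no logarithmic estimate: with probability tending to one, a solution stays within $\eps$ of the solution of the equation averaged at scale $\eps$.
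\end{abstract}

\section{Introduction}

This note concerns the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=F(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad X_0=\xi,
\end{equation}
in $\RR^d$, $d\ge1$, on an arbitrary time interval $[0,T]$. The coefficients are Borel, and $\sigma$ may degenerate. We are given a complete filtered probability space carrying a finite-dimensional Brownian motion $W$ and an $\mathcal F_0$-measurable variable $\xi$. With the same $W$ and $\xi$, and with smooth bounded coefficients $F_n,\sigma_n$, we form the approximations
\begin{equation}\label{sden}
dX^n_t=F_n(t,X^n_t)\,dt+\sigma_n(t,X^n_t)\,dW_t,\qquad X^n_0=\xi .
\end{equation}
We denote by $u_n(t,\cdot)$ the law of $X^n_t$, which solves the Fokker--Planck equation
\[
\partial_tu_n+\nabla\cdot(F_nu_n)=\tfrac12\nabla^2:(\sigma_n\sigma_n^*u_n).
\]
The problem is to construct a solution of \eqref{sde} on the given space (strong existence), and to show that two solutions with the same $W$ and $\xi$ agree (pathwise uniqueness).

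Champagnat and Jabin \cite{CJ} solved this problem when the gradients of $F$ and $\sigma$ are suitably integrable against the laws of the solutions. For $\sigma=0$ their theorem recovers the flows of DiPerna and Lions \cite{DL}. Their method descends from the logarithmic functional of Crippa and De Lellis \cite{CD} and its extension to $W^{1,1}$ by Jabin \cite{Ja}. That functional also underlies the work of R\"ockner and Zhang \cite{RZ}, Zhang \cite{Zh}, Li and Luo \cite{LL}, and Li and Mu \cite{LM}. Grube \cite{Gr} localized the uniqueness statement, and obtained strong solutions through the superposition principle and a restricted Yamada--Watanabe theorem.

In \cite{CJ}, the logarithmic functional first gives convergence of $X^n_t$ at each fixed time. To make this uniform in time, it is applied again, to the maximum of the drift and martingale parts of $X^n-X^m$. Uniqueness uses another functional, modelled on local time, and a selection among dyadic scales grouped in blocks. Passing to the usual Sobolev spaces then takes the Hardy--Littlewood maximal theorem and, for $W^{1,1}$, the de la Vall\'ee Poussin lemma.

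We need none of these steps. We apply It\^o's formula only to the squared distance between two processes, weighted as in Gronwall's lemma and stopped when the distance reaches a level $\delta$. The resulting inequality, Lemma~\ref{gronwall}, is used in two independent ways.

For the general theorem (Theorem~\ref{main} below) we keep $\delta$ fixed. Down to distance $1/L$, the coefficients are Lipschitz along two trajectories, with a random constant whose time integral is $o(\log L)$. Gronwall's lemma thus multiplies an error of size $1/L$ by only $L^{o(1)}$. This is the estimate of \cite{CD,CJ} in exponentiated form. Once stopped, it gives uniform convergence and uniqueness at the same time.

For the usual Sobolev spaces we do not compare two rough solutions at all. We average the coefficients over balls of radius $\eps$, compare one solution with the solution of the averaged equation, and take $\delta=\eps$. At such distances the averaged coefficients have a Lipschitz constant controlled along the rough solution alone, while the averaging error is $o(\eps)$ because balls are symmetric. This gives the following result, \cite[Theorem~1.1]{CJ}.

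\begin{thm}\label{sobolev}
Let $1\le p,q\le\infty$, with conjugate exponents $p',q'$.
\begin{description}
\item[\textmd{(i)}] Existence: Suppose that $F_n-F$ and $\sigma_n-\sigma$ tend to $0$ in $L^q_t(L^p_x)$, that $u_n\to u$ weakly-$*$ as measures, and that
\[
\sup_n\Big(\|\nabla F_n\|_{L^q_t(L^p_x)}+\|\nabla\sigma_n\|_{L^{2q}_t(L^{2p}_x)}+\|F_n\|_\infty+\|\sigma_n\|_\infty+\|u_n\|_{L^{q'}_t(L^{p'}_x)}\Big)<\infty .
\]
If $p=1$, suppose that $\nabla F(t,\cdot)$ has no singular part for a.e.\ $t$. Then \eqref{sde} has a strong solution $X$ such that $X^n-\xi\to X-\xi$ in $L^s(\Omega,L^\infty([0,T]))$ for every $s<\infty$, and $u=\mathrm{Law}(X_t)\,dt$.
\item[\textmd{(ii)}] Uniqueness: Suppose that $F\in L^q_t(W^{1,p}_x)$ and $\sigma\in L^{2q}_t(W^{1,2p}_x)$. Then any two solutions of \eqref{sde} whose marginals have densities in $L^{q'}_t(L^{p'}_x)$ are indistinguishable.
\end{description}
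\end{thm}

The proviso for $p=1$ is not printed in \cite[Theorem~1.1]{CJ}, but its proof relies on it. The appendix there starts from $\nabla F\in L^q_t(L^1_x)$, and the authors point out that their method does not reach $BV$ drifts. Without the proviso, the case $\sigma=0$ would contain Bressan's compactness conjecture, which was settled by other means in \cite{BB}. We do not prove that stronger statement. The issue does not arise in Theorem~\ref{main}.

Several ingredients are borrowed. Lemma~\ref{gronwall} is a standard type of stochastic Gronwall inequality; see Krylov \cite{Kr} and Scheutzow \cite{Sc}. Random exponential weights are used for rough coefficients in \cite{FF} and in the one-dimensional part of \cite{CJ}. Lemma~\ref{pointwise} combines the classical maximal function bound on increments with the bound of \cite{Ja} and \cite[Lemma~3.1]{CJ}; we derive both from one identity. The $o(\eps)$ averaging error is classical, and is akin to the cancellation in the commutator lemma of \cite{DL}. A reference flow built from a mollified field also appears in recent work of Huysmans \cite{Hu} on deterministic transport, and \cite{HLL} gives another direct proof of uniqueness for ODEs. We do not know of an earlier proof of Theorem~\ref{sobolev} along the present lines.

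Section~\ref{sec:results} recalls the norms of \cite{CJ}, states the general theorem and describes the rest of the note.

\section{Statement of the results}\label{sec:results}

\subsection{Norms and conventions}

Balls are open, matrices carry the Hilbert--Schmidt norm, and $\|Z\|_T=\sup_{t\le T}|Z_t|$. Constants $C$ depend only on the dimensions. For a family of measures $u(t,dx)$ and a Borel function $g\ge0$, write
\[
\langle u,g\rangle=\int_0^T\!\!\int_{\RR^d}g(t,x)\,u(t,dx)\,dt .
\]
If $u_X(t,\cdot)$ is the law of $X_t$, then $\langle u_X,g\rangle=\EE\int_0^Tg(t,X_t)\,dt$.

Let $A_rf(x)$ be the mean of $f$ over $B(x,r)$. For a.e.\ $t$, the functions $f=F(t,\cdot)$ and $f=\sigma(t,\cdot)$ are assumed to lie in $BV_{loc}$, so that the norms below make sense. We always take their precise representatives:
\begin{equation}\label{precise}
f(x)=\lim_{r\to0}A_rf(x)\quad\text{wherever this limit exists.}
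\end{equation}
This choice is immaterial when all the laws involved have densities. For singular laws it is implicit in \cite{CJ}, where increments are estimated at every pair of points, and some such convention is necessary. Otherwise one could take $\sigma=0$ and $F=0$ off a line, with any non-uniqueness example on that line.

For a vector measure $\mu$, let $|\mu|_L$ be the part of $|\mu|$ where its density is at least $\sqrt{\log L}$, singular part included. The maximal function and its modification from \cite{CJ} are
\begin{align*}
M|\mu|(x)&=\sup_{r>0}\frac{|\mu|(B(x,r))}{|B(0,r)|},\\
M_L\mu(x)&=\sqrt{\log L}+\int_{B(x,1)}\frac{|\mu|_L(dz)}{(L^{-1}+|x-z|)\,|x-z|^{d-1}} .
\end{align*}
Given a function $\phi$ with $\phi(L)/L\to\infty$ as $L\to\infty$, set
\begin{align*}
\|\sigma\|_{H^1(u)}^2&=\big\langle u,\,|\sigma|^2+(M|\nabla\sigma|)^2\big\rangle,\\
\|F\|_{W^{\phi,weak}(u)}&=\sup_{L\ge2}\frac{\phi(L)}{L\log L}\,\big\langle u,\,|F|+M_L\nabla F\big\rangle .
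\end{align*}
In \cite{CJ} the supremum is over $L\ge1$; restricting it only weakens the hypotheses.

\subsection{General result on strong solutions to \eqref{sde}}

The main result of \cite{CJ}, Theorem~2.4 there, reads as follows.

\begin{thm}\label{main}
Let $\phi(L)/L\to\infty$ as $L\to\infty$.
\begin{description}
\item[\textmd{(i)}] Existence: Suppose that $u_n\to u$ weakly-$*$ as measures, and that
\begin{gather}
\eta_n:=\big\langle u_n,\,|F_n-F|+|\sigma_n-\sigma|\big\rangle\longrightarrow0,\label{eta}\\
\sup_n\Big(\|F\|_{W^{\phi,weak}(u_n)}+\|\sigma\|_{H^1(u_n)}+\|F_n\|_\infty+\|\sigma_n\|_\infty\Big)<\infty.\label{bounds}
\end{gather}
Then \eqref{sde} has a strong solution $X$ such that $X^n-\xi\to X-\xi$ in $L^s(\Omega,L^\infty([0,T]))$ for every $s<\infty$, and $u=\mathrm{Law}(X_t)\,dt$.
\item[\textmd{(ii)}] Uniqueness: Suppose that $X$ and $Y$ solve \eqref{sde}, and that $\|F\|_{W^{\phi,weak}(v)}$ and $\|\sigma\|_{H^1(v)}$ are finite for $v=u_X$ and for $v=u_Y$. Then $\|X-Y\|_T=0$ almost surely.
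\end{description}
\end{thm}

Part (ii) is stated in \cite{CJ} with the further assumption $F\in L^\infty$, which we do not need. The two norms enter the proof only through the function
\[
h_L=M_L\nabla F+(M|\nabla\sigma|)^2
\]
and the following immediate consequence of their definition, valid as $L\to\infty$:
\begin{equation}\label{olog}
\langle v,h_L\rangle\le\frac{L\log L}{\phi(L)}\,\|F\|_{W^{\phi,weak}(v)}+\|\sigma\|^2_{H^1(v)}=o(\log L).
\end{equation}

\subsection{A consequence}

The proof of Theorem~\ref{sobolev} also identifies the solution. Let $\bar X^\eps$ solve
\begin{equation}\label{averaged}
d\bar X^\eps_t=A_\eps F(t,\bar X^\eps_t)\,dt+A_\eps\sigma(t,\bar X^\eps_t)\,dW_t,\qquad\bar X^\eps_0=\xi .
\end{equation}

\begin{cor}\label{rate}
Let $F,\sigma$ be as in Theorem~\ref{sobolev}~(ii) with $p<\infty$, and let $X$ solve \eqref{sde} with $u_X\in L^{q'}_t(L^{p'}_x)$. Then $\eps^{-1}\|X-\bar X^\eps\|_T\to0$ in probability as $\eps\to0$.
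\end{cor}

No bound on the law of $\bar X^\eps$ is required. The corollary shows, without a Yamada--Watanabe argument, that every such $X$ is adapted to the completed filtration generated by $\xi$ and $W$.

Section~\ref{sec:technical} contains three short lemmas. Theorem~\ref{main} is proved in Section~\ref{sec:main}. Theorem~\ref{sobolev} and Corollary~\ref{rate} are proved in Section~\ref{sec:sobolev}, which uses neither Lemma~\ref{pointwise} nor Section~\ref{sec:main}. We do not discuss the separate one-dimensional $H^{1/2}$ results of \cite{CJ}.

\section{Useful technical results}\label{sec:technical}

\subsection{Pointwise difference estimates}

For $f\in BV_{loc}$, the function $A_rf$ is continuous and has weak gradient $\nabla f(B(\cdot,r))/|B(0,r)|$. Hence
\begin{equation}\label{lip}
|A_rf(x)-A_rf(y)|\le C\,|x-y|\,r^{-d}\,|\nabla f|(B(x,2r))\qquad\text{if }|x-y|\le r .
\end{equation}

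\begin{lem}\label{pointwise}
Let $L\ge2$. For a.e.\ $t$, the function $h_L(t,\cdot)$ is lower semicontinuous, and whenever $1/L\le r\le1/2$ and $|x-y|\le r$,
\begin{equation}\label{twopoint}
r\,|F(t,x)-F(t,y)|+|\sigma(t,x)-\sigma(t,y)|^2\le C\,r^2\big(h_L(t,x)+h_L(t,y)\big).
\end{equation}
\end{lem}

\begin{proof}
By Fatou's lemma, the convolution of a positive measure with a nonnegative lower semicontinuous kernel is lower semicontinuous. So is a supremum of such convolutions. This proves the first claim.

Let $f$ be $F(t,\cdot)$ or $\sigma(t,\cdot)$, and put
\[
I_rf(x)=\frac1r\int_{B(x,2r)}\frac{|\nabla f|(dz)}{|x-z|^{d-1}} .
\]
For $0<\rho<r$ we have
\[
A_rf(x)-A_\rho f(x)=\int_\rho^r\frac1{s\,|B(0,s)|}\int_{B(x,s)}(z-x)\cdot\nabla f(dz)\,ds .
\]
For smooth $f$ this follows by differentiating in $s$ the mean of $f(x+s\,\cdot)$ over the unit ball, and it extends to $BV_{loc}$ by mollification. Since $\int_a^\infty s^{-d-1}ds=a^{-d}/d$, Fubini's theorem bounds the integral of the absolute values over $0<s<r$ by $Cr\,I_rf(x)$. If this is finite, then $A_\rho f(x)$ converges as $\rho\to0$, and \eqref{precise} gives $|A_rf(x)-f(x)|\le Cr\,I_rf(x)$. The right side of \eqref{lip} is also at most $Cr\,I_rf(x)$. Therefore
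\[
|f(x)-f(y)|\le Cr\,\big(I_rf(x)+I_rf(y)\big)\qquad\text{if }|x-y|\le r .
\]

The kernel of $I_r$ is radial and nonincreasing, and its integral does not depend on $r$. It is thus a superposition of normalized indicators of balls with total weight $C$, so $I_r\sigma\le C\,M|\nabla\sigma|$. For $F$, we have $|\nabla F|\le\sqrt{\log L}\,dz+|\nabla F|_L$, and $L^{-1}+|x-z|\le3r$ on $B(x,2r)\subset B(x,1)$. Hence $I_rF\le C\,M_L\nabla F$, and \eqref{twopoint} follows.
\end{proof}

\subsection{A Gronwall inequality}

\begin{lem}\label{gronwall}
Let $dZ_t=b_t\,dt+a_t\,dW_t$ be an It\^o process with $Z_0=0$, and let $\delta>0$. Suppose that $\alpha,\beta\ge0$ are progressively measurable and that, $dt\otimes\PP$-a.e.,
\[
2Z_t\cdot b_t+|a_t|^2\le\alpha_t|Z_t|^2+\beta_t\qquad\text{whenever }|Z_t|\le\delta .
\]
Then for every $K>0$,
\[
\PP(\|Z\|_T\ge\delta)\le\frac1K\,\EE\int_0^T\alpha_t\,dt+\frac{e^K}{\delta^2}\,\EE\int_0^T\beta_t\,dt .
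\]
\end{lem}

\begin{proof}
We may assume that both expectations are finite. Let $\Lambda_t=\int_0^t\alpha_s\,ds$ and $\tau=T\wedge\inf\{t:|Z_t|\ge\delta\}$. By It\^o's formula, for $t\le\tau$,
\[
e^{-\Lambda_t}|Z_t|^2\le\int_0^t\beta_s\,ds+2\int_0^te^{-\Lambda_s}Z_s\cdot a_s\,dW_s .
\]
Localization and Fatou's lemma give $\EE\big(e^{-\Lambda_\tau}|Z_\tau|^2\big)\le\EE\int_0^T\beta_s\,ds$. If $\|Z\|_T\ge\delta$, then either $\Lambda_T>K$ or $e^{-\Lambda_\tau}|Z_\tau|^2\ge e^{-K}\delta^2$. Apply Markov's inequality to each of these events.
\end{proof}

\subsection{Passing to the limit}

\begin{lem}\label{limit}
Suppose that $F_n,\sigma_n$ are uniformly bounded, that \eqref{eta} holds, and that $u_n\to u$ weakly-$*$. Let $X$ be a continuous adapted process such that $\|X^n-X\|_T\to0$ in probability and
\begin{equation}\label{inmeasure}
(F,\sigma)(t,X^n_t)\longrightarrow(F,\sigma)(t,X_t)\quad\text{in $dt\otimes\PP$-measure.}
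\end{equation}
Then $X$ satisfies the conclusions of Theorem~\ref{main}~(i).
\end{lem}

\begin{proof}
By \eqref{eta} and \eqref{inmeasure}, the bounded sequence $(F_n,\sigma_n)(t,X^n_t)$ tends to $(F,\sigma)(t,X_t)$ in measure, hence in $L^2(dt\otimes\PP)$. It\^o's isometry lets us pass to the limit in \eqref{sden}, so $X$ solves \eqref{sde}. By the Burkholder--Davis--Gundy inequality, $\|X^n-\xi\|_T$ is bounded in $L^s(\Omega)$ for every $s<\infty$. Convergence in probability therefore implies convergence in all these spaces. Finally $u_n(t,\cdot)\to\mathrm{Law}(X_t)$ weakly for each $t$, which identifies $u$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{Existence}

Let $R=\sup_n\|\sigma_n\|_\infty$ and $H_L=\sup_n\langle u_n,h_L\rangle$. By \eqref{bounds} and \eqref{olog}, $H_L=o(\log L)$.

Fix $n,m$ and $0<\delta\le1/2$, and write $Z=X^n-X^m$, $dZ=b\,dt+a\,dW$. Put $\Delta f=f(t,X^n_t)-f(t,X^m_t)$ and
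\[
\theta_t=\big(|F_n-F|+|\sigma_n-\sigma|\big)(t,X^n_t)+\big(|F_m-F|+|\sigma_m-\sigma|\big)(t,X^m_t),
\]
so that $\EE\int_0^T\theta_t\,dt=\eta_n+\eta_m$. We have $|b|\le|\Delta F|+\theta$ and $|a|\le|\Delta\sigma|+\theta$. Since $|a|\le2R$, the latter gives $|a|^2\le|a|\,|\Delta\sigma|+2R\theta$, hence $|a|^2\le|\Delta\sigma|^2+4R\theta$. When $|Z_t|\le\delta$, inequality \eqref{twopoint} with $r=\max(|Z_t|,1/L)$ therefore yields
\begin{equation}\label{drift}
2Z_t\cdot b_t+|a_t|^2\le\alpha_t\,|Z_t|^2+\frac{\alpha_t}{L^2}+(1+4R)\,\theta_t,
\end{equation}
where $\alpha_t=C\big(h_L(t,X^n_t)+h_L(t,X^m_t)\big)$. Lemma~\ref{gronwall} with $K=\log L$ gives
\begin{equation}\label{key}
\PP(\|Z\|_T\ge\delta)\le\frac{CH_L}{\log L}+\frac{CH_L}{\delta^2L}+\frac{(1+4R)L}{\delta^2}\,(\eta_n+\eta_m).
\end{equation}
Let $n,m\to\infty$ and then $L\to\infty$. We find that $(X^n)$ is Cauchy in probability for $\|\cdot\|_T$. It thus converges to a continuous adapted process $X$.

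It remains to check \eqref{inmeasure}. By the lower semicontinuity of $h_L$ and Fatou's lemma along an almost surely convergent subsequence, $\langle u_X,h_L\rangle\le H_L$. Using \eqref{twopoint} with $r=1/L$ on the event $\|X^n-X\|_T\le1/L$, we get
\begin{multline*}
\EE\int_0^T1\wedge\Big(|F(t,X^n_t)-F(t,X_t)|+|\sigma(t,X^n_t)-\sigma(t,X_t)|^2\Big)\,dt\\
\le T\,\PP\big(\|X^n-X\|_T>1/L\big)+\frac{CH_L}{L}.
\end{multline*}
Letting $n\to\infty$ and then $L\to\infty$ proves \eqref{inmeasure}, and Lemma~\ref{limit} applies.

\subsection{Uniqueness}

Take $Z=X-Y$ and $H_L=\langle u_X+u_Y,h_L\rangle$, which is $o(\log L)$ by \eqref{olog}. Now \eqref{twopoint} directly gives \eqref{drift}, with $X,Y$ in place of $X^n,X^m$ and without the last term. So \eqref{key} holds without its last term. Letting $L\to\infty$ gives $\PP(\|X-Y\|_T\ge\delta)=0$ for every $\delta\in(0,1/2]$. \qed

\section{Proof of Theorem \ref{sobolev}}\label{sec:sobolev}

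In both parts of the theorem,
\[
g:=|\nabla F|+|\nabla\sigma|^2\in L^q_t(L^p_x).
\]
In (ii) this is assumed. In (i), take a subsequence along which $(F_n-F,\sigma_n-\sigma)(t,\cdot)\to0$ in $L^p$ for a.e.\ $t$, and use the weak lower semicontinuity of the norms and Fatou's lemma in $t$. This is the only place where the proviso for $p=1$ is used.

Suppose first that $p<\infty$. By H\"older's inequality, the supremum over $x$ of
\[
|A_\eps F|+|A_\eps\sigma|^2+|\nabla A_\eps F|+|\nabla A_\eps\sigma|^2
\]
is integrable in $t$; in case (i) we use that $F$ and $\sigma$ are essentially bounded. It\^o's theorem for Lipschitz coefficients thus provides the solution $\bar X^\eps$ of \eqref{averaged}. Define the normalized averaging error
\[
w_\eps=\frac{|A_\eps F-F|}{\eps}+\frac{|A_\eps\sigma-\sigma|^2}{\eps^2}.
\]
Omitting $t$, we obtain from \eqref{lip} and Jensen's inequality that, for $|x-y|\le\eps$,
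\begin{equation}\label{onepoint}
|x-y|\,|F(x)-A_\eps F(y)|+|\sigma(x)-A_\eps\sigma(y)|^2\le C\,A_{2\eps}g(x)\,|x-y|^2+2\eps^2w_\eps(x).
\end{equation}
Both functions on the right are evaluated at $x$ only. This is why the law of $\bar X^\eps$ will play no role.

Since $z$ has mean zero on the unit ball $B$, every $f\in W^{1,1}_{loc}$ satisfies, for a.e.\ $x$,
\[
\frac{A_\eps f(x)-f(x)}{\eps}=\frac1{|B|}\int_0^1\!\!\int_Bz\cdot\big(\nabla f(x+s\eps z)-\nabla f(x)\big)\,dz\,ds .
\]
Translations are continuous in $L^p$ and $L^{2p}$. Hence, for a.e.\ $t$,
\begin{equation}\label{small}
\|A_{2\eps}g(t)\|_p+\|w_\eps(t)\|_p\le C\|g(t)\|_p,\qquad\lim_{\eps\to0}\|w_\eps(t)\|_p=0 .
\end{equation}
H\"older's inequality in $x$ and dominated convergence in $t$ then give
\begin{equation}\label{wlimit}
\lim_{\eps\to0}\langle v,w_\eps\rangle=0\qquad\text{for every nonnegative }v\in L^{q'}_t(L^{p'}_x).
\end{equation}

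If $p=\infty$, the coefficients are already Lipschitz in $x$. In that case replace $A_\eps F$, $A_\eps\sigma$ and $A_{2\eps}g$ throughout by $F$, $\sigma$ and $\|g(t)\|_\infty$. Then $w_\eps=0$, and \eqref{onepoint}--\eqref{wlimit} still hold.

Below, $C'$ denotes constants independent of $n$, $\eps\in(0,1]$ and $K$.

\subsection{Existence}

H\"older's inequality gives \eqref{eta}. By \eqref{onepoint} and the boundedness of $\sigma_n-\sigma$, Lemma~\ref{gronwall} applies to $Z=X^n-\bar X^\eps$ with $\delta=\eps$ and
\[
\alpha_t=C\,A_{2\eps}g(t,X^n_t),\qquad\beta_t=C'\big(\eps^2w_\eps+|F_n-F|+|\sigma_n-\sigma|\big)(t,X^n_t).
\]
Since $\langle u_n,A_{2\eps}g\rangle\le C'$ by \eqref{small}, we get
\begin{equation}\label{tube}
\PP\big(\|X^n-\bar X^\eps\|_T\ge\eps\big)\le\frac{C'}K+C'e^K\Big(\langle u_n,w_\eps\rangle+\frac{\eta_n}{\eps^2}\Big).
\end{equation}

We claim that $\limsup_n\langle u_n,w_\eps\rangle\to0$ as $\eps\to0$. This is trivial if $p=\infty$. If $q<\infty$, it holds because $w_\eps\to0$ in $L^q_t(L^p_x)$ by \eqref{small}. If $p<\infty=q$, note that $\int u_n^{1+1/p}\,dx\le\|u_n(t)\|_{p'}$ by H\"older's inequality. Thus $u_n$ is bounded in $L^{1+1/p}([0,T]\times\RR^d)$, and converges weakly to $u$ there. A bound on the $L^1_t(L^{p'}_x)$ norm defines a convex subset of this space, closed by Fatou's lemma, so $u\in L^1_t(L^{p'}_x)$. The function $w_\eps$ is essentially bounded and lies in $L^\infty_t(L^p_x)$, hence in the dual space $L^{p+1}$. Therefore $\langle u_n,w_\eps\rangle\to\langle u,w_\eps\rangle$, and the claim follows from \eqref{wlimit}.

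Add \eqref{tube} for two indices $n,m$, and let $n,m\to\infty$, then $\eps\to0$, then $K\to\infty$. This shows that $(X^n)$ is Cauchy in probability for $\|\cdot\|_T$. Let $X$ be its limit.

By Lemma~\ref{limit} it remains to check \eqref{inmeasure}, which is clear if $p=\infty$. If $p<\infty$, then $\|u_X(t)\|_{p'}\le\liminf_n\|u_n(t)\|_{p'}$, so $u_X\in L^{q'}_t(L^{p'}_x)$. For $v=u_n$ and $v=u_X$, \eqref{small} gives
\[
\big\langle v,\,|A_\eps F-F|+|A_\eps\sigma-\sigma|^2\big\rangle\le\eps\,\langle v,w_\eps\rangle\le C'\eps .
\]
Since \eqref{inmeasure} holds for $A_\eps F$ and $A_\eps\sigma$, which are continuous in $x$, it also holds for $F$ and $\sigma$.

\subsection{Uniqueness}

Let $X$ solve \eqref{sde} with $u_X\in L^{q'}_t(L^{p'}_x)$, and let $0<c\le1$. By \eqref{onepoint}, Lemma~\ref{gronwall} applies to $Z=X-\bar X^\eps$ with $\delta=c\eps$, $\alpha_t=C\,A_{2\eps}g(t,X_t)$ and $\beta_t=4\eps^2w_\eps(t,X_t)$. Hence
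\[
\PP\big(\|X-\bar X^\eps\|_T\ge c\eps\big)\le\frac{C'}K+\frac{4e^K}{c^2}\,\langle u_X,w_\eps\rangle .
\]
Let $\eps\to0$, using \eqref{wlimit}, and then $K\to\infty$. The left side tends to $0$, which proves Corollary~\ref{rate}. All such solutions $X$ are thus limits in probability of the same family $\bar X^\eps$, so any two of them are indistinguishable. \qed

\end{document}
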